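\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Integrable measure equivalence for non-unimodular groups}
\author{Claude}
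\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every non-unimodular, amenable, locally compact, second countable group is known to be measure equivalent to the $ax+b$ group. We study how integrable the coupling can be. For $1\leq p\leq\infty$, the $L^p$-class of the $ax+b$ group consists exactly of the non-elementary amenable hyperbolic groups. For $p<1$, integrability is controlled by the radii of F\o lner sets. In particular, the connected non-unimodular amenable Lie groups form a single $L^p$-class for every $p<1$, and a continuum of classes for every $p\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

Measure equivalence, Gromov's measurable counterpart of quasi-isometry, is very flexible among amenable groups. The countably infinite ones form a single class by the work of Ornstein and Weiss \cite{OW}. Koivisto, Kyed and Raum \cite{KKR17,KKR18} showed that amenable, locally compact, second countable (lcsc) groups form three classes: the compact ones, the non-compact unimodular ones, and the non-unimodular ones. The third is the class of the $ax+b$ group, which we denote by $A$. Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel \cite{GPTTW} have since extended this classification to treeable groups.

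The treatment of the third class in \cite{KKR18} goes through the classification of injective type III factors, and gives no control on the cocycles of the coupling. For unimodular groups such control is the subject of $L^p$-measure equivalence \cite{BFS}. There, growth and isoperimetry provide obstructions \cite{Austin,DKLMT,CP}, and integrable couplings have been built for nilpotent groups \cite{DLIT} and between lamplighters, solvable Baumslag--Solitar groups and lattices in $\Sol$ \cite{DKT}. To our knowledge no such results are available for the non-unimodular amenable class, and the present paper supplies them.

Let $G$ be amenable and equipped with a length function, which is a word length if $G$ is compactly generated. The \emph{F\o lner radius} $R_G(n)$ is the least integer $r\geq1$ for which some probability density $f$, vanishing outside the ball of radius $r$, satisfies $\|gf-f\|_1\leq(1+|g|)/n$ for all $g\in G$. For compactly generated $G$ we put
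\[
\gamma(G):=\limsup_{n\to\infty}\frac{\log R_G(n)}{\log n},\qquad
p_*(G):=\sup\{p\mid G\text{ is $L^p$-measure equivalent to }A\},
\]
with $p_*(G)=0$ if there is no such $p>0$. Our first result is a quantitative form of the non-unimodular part of \cite[Theorem B]{KKR18}. Its proof uses no operator algebras.

\begin{theoremletter}[see Theorem \ref{thm:tails}, Corollary \ref{cor:exponent} and Proposition \ref{prop:examples}]\label{A}
Every non-unimodular amenable lcsc group $G$ admits a measure equivalence coupling with $A$ in which, for some constant $C$, both cocycles have length greater than $CR_G(n)$ with probability $O(n^{-1}\log^3n)$. If $G$ is compactly generated and not hyperbolic, then
\[
\gamma(G)^{-1}\leq p_*(G)\leq\gamma(G)^{-1/2}.
\]
Each of the two bounds is attained by a group with $\gamma(G)=2$.
\end{theoremletter}

For $p\geq1$ we determine the class of $A$ completely, and it does not depend on $p$.

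\begin{theoremletter}[see Theorem \ref{thm:focal}]\label{B}
For a compactly generated lcsc group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is $L^1$-measure equivalent to $A$.
\item[(ii)] $G$ is $L^\infty$-measure equivalent to $A$.
\item[(iii)] $G$ is amenable and non-elementary Gromov hyperbolic.
\end{itemize}
\end{theoremletter}

Thus all Heintze groups and all the groups $\QQ_q\rtimes\ZZ$ are coupled to one another by bounded cocycles, although they are far from being quasi-isometric. In particular, $L^\infty$-measure equivalence is much weaker than the uniform measure equivalence of \cite{KKR17}.

The third result shows that for Lie groups the classification of \cite{KKR18} persists up to $p=1$ and no further. Horospherical products and their ratios are defined in Section \ref{sec:horo}. The basic examples are the groups $\RR^2\rtimes\RR$ with $h\in\RR$ acting by $\operatorname{diag}(e^h,e^{-\sigma h})$, where $0<\sigma<1$, and their ratio is $\sigma$.

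\begin{theoremletter}[see Corollary \ref{cor:Lie} and Theorem \ref{thm:horo}]\label{C}
For $0<p<1$, all connected non-unimodular amenable Lie groups are $L^p$-measure equivalent. For $1\leq p<\infty$, two non-unimodular horospherical products are $L^p$-measure equivalent if and only if they have the same ratio.
\end{theoremletter}

The first statement has no analogue in the unimodular class, since $\RR^d$ and $\RR$ are not $L^p$-measure equivalent when $p>1/d$ \cite{DKLMT}. We do not compute $p_*(G)$ for a general group with $1<\gamma(G)<\infty$, and we do not classify all connected amenable Lie groups up to $L^1$-measure equivalence.

Our couplings match two hierarchies of tiles, an idea taken from the F\o lner tilings of \cite{DKLMT}. For discrete amenable groups, random constructions controlled by the F\o lner function appear in \cite{RSL}. The additional difficulty here is that the matching has to respect the modular function. The obstructions adapt Bowen's counting argument \cite[Appendix]{Austin} and the transfer of isoperimetry in \cite{DKLMT}.

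\section{Preliminaries}

\subsection{Groups and length functions}
All groups are lcsc. The left Haar measure $\lambda_G$ and the modular function are related by $\lambda_G(Eg)=\Delta_G(g)\lambda_G(E)$, and we call $\delta_G:=-\log\Delta_G$ the \emph{height}. The right Haar measure $\rho_G:=e^{\delta_G}\lambda_G$ satisfies $\rho_G(gE)=e^{\delta_G(g)}\rho_G(E)$. A \emph{density} is a non-negative Borel function $f$ of $\lambda_G$-integral one, and $gf:=f(g^{-1}\,\cdot)$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ depending only on data that have been fixed.

A \emph{length function} is a symmetric, subadditive Borel function $|\cdot|\colon G\to[0,\infty)$ that is bounded on compact sets, and whose balls $\BB(r)$ are relatively compact with $\lambda_G(\BB(r))\lesssim e^{Cr}$. Every lcsc group has one \cite{HP}. On a compactly generated group we always use the word length of a compact symmetric generating neighbourhood of $e$. We put $d(g,g'):=|g^{-1}g'|$. Comparing the measures of $\BB(r)g^{\pm1}$ and $\BB(r+|g|)$ gives $|\delta_G(g)|\lesssim1+|g|$. If $G$ is amenable, Reiter's condition shows that $R_G(n)<\infty$. We shall use Tessera's theorem \cite[Theorem 11]{Tessera} in the following form:
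\begin{equation}\label{eq:tessera}
R_G(n)\lesssim n\quad\text{for every connected amenable Lie group }G.
\end{equation}

We realize $A$ as $\RR\times\RR$ with product $(u,h)(u',h')=(u+e^hu',h+h')$. Then $\delta_A(u,h)=h$ and $\rho_A=du\,dh$, and $1+|(u,h)|$ is comparable to $1+|h|+\log(1+|u|)$.

An automorphism $\theta$ of a group $N$ is \emph{compacting} if there is a compact set $Q\subset N$ such that every $v\in N$ satisfies $\theta^n(v)\in Q$ for all large $n$. By Baire's theorem, one of the closed sets $\bigcap_{n\geq n_0}\theta^{-n}(Q)$ then has an interior point. So with $QQ^{-1}Q$ in place of $Q$ the condition holds uniformly on compact sets. By Caprace, Cornulier, Monod and Tessera \cite[Theorem A]{CCMT}, a group is amenable and non-elementary hyperbolic if and only if it has the form $N\rtimes\ZZ$ or $N\rtimes\RR$, where $N$ is non-compact and $1$ acts by a compacting automorphism. Such groups are called \emph{focal}.

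\subsection{Couplings}
Following \cite{DL,KKR18}, a \emph{$G$-$H$ coupling} is a non-singular standard Borel $G\times H$-space $\Omega$ with two non-singular identifications, $\Omega=G\times Y$ as a $G$-space and $\Omega=H\times X$ as an $H$-space. The induced actions $G\curvearrowright X$ and $H\curvearrowright Y$ are required to preserve probability measures $\mu$ and $\nu$ in the given classes. The cocycles $\alpha$ and $\beta$ are defined by
\[
g(h,x)=(h\alpha(g,x)^{-1},g.x),\qquad h(g,y)=(g\beta(h,y)^{-1},h.y).
\]
After a modification on null sets, the identifications are Borel isomorphisms and these identities hold everywhere; see \cite[Theorem 2.8]{KKR17} and the proof of \cite[Proposition 3.6]{KKR18}. We view $X$ as $\{e\}\times X\subset\Omega$, and write $P\colon\Omega\to G$ for the $G$-coordinate.

\begin{defi}
Let $G$ and $H$ be compactly generated and let $0<p\leq\infty$. The cocycle $\alpha$ is \emph{$L^p$} if the $L^p(\mu)$-norm of $|\alpha(g,\cdot)|$ is bounded for $g$ in compact sets. The groups are \emph{$L^p$-measure equivalent} if they have a coupling in which both cocycles are $L^p$.
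\end{defi}

If $\alpha$ is $L^p$, the cocycle identity gives
\begin{equation}\label{eq:subadd}
\big\||\alpha(g,\cdot)|\big\|_p\lesssim|g|\quad(p\geq1),\qquad \int|\alpha(g,\cdot)|^p\,d\mu\lesssim|g|\quad(p\leq1).
\end{equation}

\begin{lem}\label{lem:compose}
For $p\geq1$, $L^p$-measure equivalence is transitive. For $p<1$, two groups that are $L^p$-measure equivalent to a third are $L^{p^2}$-measure equivalent. A compactly generated group is $L^\infty$-measure equivalent to each of its closed, normal, cocompact subgroups.
\end{lem}
\begin{proof}
Let $\Omega=H\times X=G\times Y$ and $\Omega'=L\times X'=H\times Y'$ be a $G$-$H$ and an $H$-$L$ coupling. As in \cite[Appendix A]{BFS}, the space $(\Omega\times\Omega')/H$ is identified with $L\times X\times X'$ and with $G\times Y\times Y'$. The induced action $g.(x,x')=(g.x,\alpha(g,x).x')$ preserves $\mu\times\mu'$, and its cocycle is $\alpha'(\alpha(g,x),x')$. The same holds on the other side. Now apply \eqref{eq:subadd}, together with Jensen's inequality if $p<1$. For a closed, normal, cocompact subgroup $G'$, take $\Omega=G$ and a relatively compact Borel section of $G/G'$.
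\end{proof}

Put $\varphi_x(g):=\alpha(g^{-1},x)^{-1}$, so that
\begin{equation}\label{eq:phi}
\varphi_x(gg')=\varphi_x(g)\,\varphi_{g^{-1}.x}(g').
\end{equation}

\begin{lem}\label{lem:basic}
The following hold for every $G$-$H$ coupling.
\begin{itemize}
\item[(i)] There is a Borel function $\chi\colon X\to\RR$ such that $\delta_H(\varphi_x(g))=\delta_G(g)+\chi(g^{-1}.x)-\chi(x)$ for every $g$ and almost every $x$.
\item[(ii)] For every compact $K\subset H$ there are a compact $K'\subset G$ and a set $X_0\subset X$ with $\mu(X_0)\geq0.99$ such that, whenever $g^{-1}.x,\,g'^{-1}.x\in X_0$ and $\varphi_x(g)^{-1}\varphi_x(g')\in K$, we have $g^{-1}g'\in K'$.
\item[(iii)] Let $\Lambda\leq G$ be discrete and let $U\subset H$ be a compact neighbourhood of $e$. There is $X_0\subset X$ with $\mu(X_0)\geq0.99$ such that, for all $x\in X$, $g_0\in G$ and compact $E\subset H$,
\[
\#\{g\in g_0\Lambda\mid g^{-1}.x\in X_0,\ \varphi_x(g)\in E\}\lesssim\lambda_H(EU).
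\]
\end{itemize}
\end{lem}
\begin{proof}
(i) The measure $\rho_H\times\mu$ on $\Omega$ is $G$-invariant and is scaled by $e^{\delta_H(h)}$ under $h\in H$. The symmetric statement holds for $\rho_G\times\nu$. Hence $F:=\log\frac{d(\rho_G\times\nu)}{d(\rho_H\times\mu)}$ satisfies $F(gh\omega)=F(\omega)+\delta_G(g)-\delta_H(h)$ for almost all $\omega$. By Fubini's theorem, $F(h,x)=\chi(x)-\delta_H(h)$ almost everywhere for some $\chi$. Evaluating $F$ at $g^{-1}(h,x)$ gives the formula.

(ii) We may take $K$ to be a symmetric neighbourhood of $e$. For compact $L\subset G$ put
\[
X_0:=\big\{x\mid\lambda_H\{h\in K^2\mid P(h^{-1}x)\notin L\}<\tfrac12\lambda_H(K)\big\},
\]
and take $L$ so large that $\mu(X_0)\geq0.99$. Suppose that $x,g.x\in X_0$ and $k:=\alpha(g,x)\in K$. We have $P(h^{-1}(g.x))=gP((k^{-1}h)^{-1}x)$, and for some $h\in K$ both values of $P$ lie in $L$. So $g\in K':=LL^{-1}$. Apply this to the element $g'^{-1}g$ and the point $g^{-1}.x$.

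(iii) Apply (ii) to $K=UU^{-1}$. The sets $\varphi_x(g)U$ in question lie in $EU$ and cover each point at most $\#(\Lambda\cap K')$ times.
\end{proof}

\subsection{Poisson sampling}
We recall a standard way of sampling from all densities at once \cite{KT,AS}. Let $G$ be non-discrete and let $\Pi$ be a Poisson process on $G\times\RR_+\times\RR_+$, with intensity the product of $\lambda_G$ and Lebesgue measure. Given a density $f$, consider the points $(g,y,s)\in\Pi$ with $y<f(g)$, and let $\Pi[f]\in G$ be the first coordinate of the one with least $s$. Then $(g\Pi)[gf]=g\Pi[f]$. The first point below $\max(f,f')$ lies below $\min(f,f')$ with probability $\int\min(f,f')/\int\max(f,f')$, so
\begin{equation}\label{eq:poisson}
\PP(\Pi[f]\neq\Pi[f'])\leq\|f-f'\|_1 .
\end{equation}

\section{Couplings from random tilings}
In this section we describe the construction behind all our couplings. We begin with a criterion which separates the existence of a coupling from the choice of its coordinates. Let $\tau>0$, and let $M:=G\times[0,\tau)$ carry the measure $\rho_G\times ds$ and the left translation action of $G$.

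\begin{lem}\label{lem:criterion}
Let $G\curvearrowright(Z,\PP)$ be a probability measure preserving action and $c\colon G\times Z\to H$ a strict Borel cocycle. Let $\Phi_z\colon M_z\to H$ be a Borel family of injective maps, defined on conull sets $M_z\subset M$, which carry $\rho_G\times ds$ to $\rho_H$ and satisfy
\[
M_{gz}=gM_z,\qquad\Phi_{gz}(gw)=c(g,z)\Phi_z(w).
\]
Put $w\cdot a:=\Phi_z^{-1}(\Phi_z(w)a)$ for $a\in H$. Identify $Y:=(Z\times M)/G$ with $Z\times[0,\tau)$ by taking $w=(e,s)$, and let $\nu:=\PP\times ds/\tau$. Then the maps $(z,w)\mapsto(z,w\cdot a)$ preserve $\nu$.

Suppose moreover that $\phi_z\colon G\to H$ and $\psi_z\colon M\to G$ are almost everywhere defined Borel families with $\phi_{gz}(gg')=c(g,z)\phi_z(g')$ and $\psi_{gz}(gw)=g\psi_z(w)$. Then there is a $G$-$H$ coupling in which $|\alpha(g,\cdot)|$ is distributed as $d(\phi_z(e),\phi_z(g))$ under $\PP$, and $|\beta(a^{-1},\cdot)|$ is distributed as $d(\psi_z(w),\psi_z(w\cdot a))$ under $\nu$.
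\end{lem}
\begin{proof}
Let $\Omega:=Z\times H$, with the actions $g(z,h)=(gz,c(g,z)h)$ and $a(z,h)=(z,ha^{-1})$. The map $(z,w)\mapsto(z,\Phi_z(w))$ is an isomorphism of $G$-spaces from $Z\times M\cong G\times Y$ to $\Omega$. It carries $\rho_G\times\tau\nu$ to the $H$-invariant measure $\PP\times\rho_H$. Since $H$ acts on the $G$-coordinate by right translations, the induced action on $Y$ preserves $\nu$. We use $\psi_z(w)$ as the $G$-coordinate, and $(a,z)\mapsto a(z,\phi_z(e))$ as the identification $H\times Z\to\Omega$. Then $\alpha(g,z)=\phi_{gz}(e)^{-1}\phi_{gz}(g)$ and $\beta(a^{-1},(z,w))=\psi_z(w\cdot a)^{-1}\psi_z(w)$.
\end{proof}

For the rest of the section $G$ is non-unimodular, $\delta:=\delta_G$, and $t\in G$ has height $\tau:=\delta(t)>0$. Let $B:=G/\langle t\rangle$, with base point $o$. The measure $\rho_G$ descends to a non-atomic measure $m$ on $B$ with $m(gE)=e^{\delta(g)}m(E)$; in particular $m(B)=\infty$. The bijection $(g,s)\mapsto(go,\delta(g)+s)$ identifies $M$ with $B\times\RR$. Under it the measure becomes $m\times dh$ and the action becomes $g(b,h)=(gb,h+\delta(g))$. Let $\pi\colon M\to G$ be the projection, so that $\pi(b,h)$ is the element of the coset $b$ whose height lies in $(h-\tau,h]$.

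A \emph{hierarchy} is a random family of intervals of one of two kinds.
\begin{itemize}
\item A \emph{dyadic} hierarchy consists of nested partitions of $\RR$ into intervals $(x,x+2^k]$, one for each level $k\geq0$. It is chosen according to Haar measure on the solenoid $\varprojlim\RR/2^k\ZZ$.
\item A \emph{one-sided} hierarchy consists of the half-lines $(-\infty,x+j]$, $j\in\ZZ$, with $x$ uniform in $\RR/\ZZ$.
\end{itemize}
Both laws are translation invariant. The intervals containing a given $h$ form a chain $I_0(h)\subset I_1(h)\subset\cdots$, which almost surely exhausts $\RR$. We write $\bar I:=\max I$, and $I^+$ for the successor of $I$.

Suppose that each interval $I$ is given a density $f_I$, depending only on the length of $I$ and vanishing outside a relatively compact set $F_I$. Attach to the intervals independent Poisson processes $\Pi_I$, whose points carry independent uniform marks in $[0,1]$. Let $(Z,\PP)$ be the space of all these data. The group $G$ acts on it, preserving $\PP$, by moving $I$ to $I+\delta(g)$ and translating the attached process by $g$. For $w\in M$ put
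\[
\xi_I(w):=\Pi_I[\pi(w)f_I]\in G .
\]
The \emph{$I$-label} of $b\in B$ is $\xi_I(b,\bar I)$. The \emph{$I$-cell} $C_I(b)$ is the set of points that have the same $I'$-label as $b$ for every $I'\supset I$ in the hierarchy. A \emph{box} is a set $C\times I$, where $C$ is an $I$-cell of positive measure. Its \emph{width} is $m(C)$, and its \emph{label} is the common $I$-label of the points of $C$. For $w=(b,h)$ we put $D_k(w):=C_{I_k(h)}(b)\times I_k(h)$. For every $b\in C$,
\begin{equation}\label{eq:box}
\text{the label of $C\times I$ lies in }\pi(b,\bar I)F_I,\qquad\text{and hence}\qquad m(C)\leq e^{\bar I}\lambda_G(F_IF_I^{-1}).
\end{equation}

\begin{prop}\label{prop:tiling}
Suppose that any two given points of $B$ almost surely have the same $I_k(0)$-label for all large $k$. Then, after restricting to an invariant conull subset of $Z$, there are $c$ and $\Phi_z\colon M_z\to A$ as in Lemma \ref{lem:criterion} with the following properties.
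\begin{itemize}
\item[(i)] $\delta_A(c(g,z))=\delta(g)$, and for every $h$ the map $\Phi_z$ restricts to an isomorphism of measure spaces from $B\times\{h\}$ to $\RR\times\{h\}$.
\item[(ii)] Up to null sets, $\Phi_z$ maps each box $C\times I$ onto a rectangle $J\times I$, where $J$ is an interval of length $m(C)$. Any two boxes are contained in a third.
\end{itemize}
\end{prop}
\begin{proof}
By Fubini's theorem, almost surely almost every pair of points of $B$ shares an $I_k(0)$-cell for large $k$. So for almost every $b$ the cells $C_{I_k(0)}(b)$ increase to a conull set. Each $I^+$-cell is the union of countably many $I$-cells. It follows that, for every $I$, the $I$-cells of positive measure cover almost all of $B$. It also follows that any two boxes lie in a third, so the boxes form a tree under inclusion.

The $I$-cells inside a given $I^+$-cell $C^+$ have distinct labels, and we order them by the marks of these labels. To each box $C\times I$ we assign an interval $J(C,I)$ of length $m(C)$. We require its left endpoint to exceed that of $J(C^+,I^+)$ by the total measure of the $I$-cells preceding $C$ in $C^+$. The intervals of the $I$-cells in $C^+$ then tile $J(C^+,I^+)$ up to a null set. The assignment is unique up to one common translation, which we fix by a Borel choice of a box whose interval starts at $0$.

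Along an infinite chain of boxes, let $L_k$ and $L_k'$ be the lengths added on the left and on the right at step $k$. Then $\sum_k(L_k+L_k')=\infty$. Conditionally on everything except the marks, the pairs $(L_k,L_k')$ are independent, and each has the same law as $(L_k',L_k)$. By Kolmogorov's zero-one law, both $\sum L_k$ and $\sum L_k'$ diverge almost surely. So the intervals of the chain exhaust $\RR$.

Fix a Borel injection $\iota\colon B\to[0,1]$. If $D_0(b,h)=C\times I$ is a box with label $g_0$, put
\[
\Phi_z(b,h):=\big(\inf J(C,I)+m\{b'\in C\mid\iota(g_0^{-1}b')<\iota(g_0^{-1}b)\},\ h\big).
\]
We discard the null set of $b\in C$ for which this distribution function is constant on one side of $\iota(g_0^{-1}b)$, and let $M_z$ be the remaining domain. As $m$ is non-atomic, $\Phi_z$ is injective on $M_z$, is an isomorphism of measure spaces at each height, and satisfies (ii).

An element $g$ carries the ordered boxes of $z$ to those of $gz$. It multiplies widths by $e^{\delta(g)}$ and adds $\delta(g)$ to heights. Hence $\Phi_{gz}(g\,\cdot)=c(g,z)\Phi_z$ for a unique $c(g,z)\in A$, which has height $\delta(g)$. Uniqueness gives the cocycle identity.
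\end{proof}

\begin{lem}\label{lem:exit}
Let $w=(o,s)$ and $u_0\in\RR$, and let $\ell>0$ be a function of $\bar I_k(s)-s$. The $\nu$-probability that $D_k(w)$ has width at least $\ell e^s$ and does not contain $w\cdot(u_0,0)$ is at most $|u_0|\,\EE(1/\ell)$.
\end{lem}
\begin{proof}
The flow $(z,w)\mapsto(z,w\cdot(v,0))$ on $Y$ preserves $\nu$ and $\ell$. It moves $\Phi_z(w)$ horizontally with speed $e^s$. In each rectangle of width at least $\ell e^s$ the orbit spends time at least $\ell$, and the event holds during time at most $|u_0|$. So the time average of the event is at most $|u_0|/\ell$, and the ergodic theorem gives the claim.
\end{proof}

\section{Integrability below \texorpdfstring{$p=1$}{p=1}}
The aim of this section is to prove Theorem \ref{A} and the first half of Theorem \ref{C}. We keep the notation of the previous section and use the dyadic hierarchy.

\begin{prop}\label{prop:dyadic}
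Let $f_k$ be densities vanishing outside sets $F_k\subset\BB(r_k)$. Suppose that $(r_k)$ and $(v_k)$ are non-decreasing, that $2^k\lesssim\min(r_k,v_k)$, that $\sum_kk\eps_k<\infty$, and that for all $g\in G$ and $k\geq0$
\[
\|gf_k-f_k\|_1\lesssim(1+|g|)\eps_k,\qquad\|tf_k-f_k\|_1\lesssim(k+1)^{-3}2^{-k},\qquad\log\lambda_G(F_kF_k^{-1})\lesssim v_k .
\]
Then there are a $G$-$A$ coupling and a constant $C$ such that, uniformly for $g$ and $a$ in compact sets,
\[
\mu(|\alpha(g,\cdot)|>Cv_k)\lesssim2^{-k}+\sum_{j\geq k}\eps_j,\qquad\nu(|\beta(a,\cdot)|>Cr_k)\lesssim2^{-k}.
\]
\end{prop}
\begin{proof}
Give the intervals of level $k$ the density $f_k$. Let $I$ have level $j$ and let $h\in I$. The points $\pi(b,h)$ and $\pi(b,\bar I)$ differ on the right by $t^n$ with $|n|\lesssim2^j$. So by \eqref{eq:poisson}, conditionally on the hierarchy,
\begin{align}
\PP\big(\xi_I(b,h)\neq\xi_I(b,\bar I)\big)&\lesssim(j+1)^{-3},\label{eq:vertical}\\
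\PP\big(b,b'\text{ have different $I$-labels}\big)&\lesssim(j+1)^{-3}+\big(1+d(\pi(b,h),\pi(b',h))\big)\eps_j.\label{eq:horizontal}
\end{align}
By \eqref{eq:horizontal} and the Borel--Cantelli lemma, Proposition \ref{prop:tiling} applies.

\emph{Step 1: wide boxes.} Fix a compact neighbourhood $K$ of $e$ in $G$ and put $c_0:=\frac12e^{-\tau}m(Ko)$. Call a box $C\times I$ \emph{wide} if $m(C)\geq c_0e^{\bar I}$. Let $w=(b,h)$ and $I=I_k(h)$. The set $\pi(b,\bar I)Ko\subset B$ has measure at least $2c_0e^{\bar I}$, and each of its points $b'$ satisfies $d(\pi(b,\bar I),\pi(b',\bar I))\lesssim1$. By \eqref{eq:horizontal}, applied at height $\bar I$ to all intervals containing $I$, and by Markov's inequality,
\[
\PP\big(D_k(w)\text{ is not a wide box}\big)\lesssim\sum_{j\geq k}\big((j+1)^{-3}+\eps_j\big).
\]
This is summable in $k$. So for each $w$, almost surely $D_k(w)$ is a wide box for all large $k$.

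\emph{Step 2: the cocycle $\alpha$.} The \emph{address} of a box $C\times I$ is the sequence of pairs formed by an interval $I'\supset I$ and the $I'$-label of the points of $C$. It determines the box. For $w=(b,h)$ put
\[
\ad_k(w):=\big(I_j(h),\,\xi_{I_j(h)}(w)\big)_{j\geq k}.
\]
If $\ad_k(w)$ is the address of a box, then $\ad_{k+1}(w)$ is the address of its parent. By \eqref{eq:vertical} and Step 1, almost surely $\ad_k(w)$ is the address of the box $D_k(w)$ for all large $k$. For $w=g(o,0)$, take the least $k$ for which $\ad_k(w)$ is the address of a box, and let $\phi_z(g)$ be the upper left corner of the corresponding rectangle. This is an equivariant family.

Let $w=(o,0)$ and suppose that $\ad_k(w)=\ad_k(gw)$. If this is not the address of a box, then $\phi_z(e)=\phi_z(g)$. If it is, then both points lie in the closure of one rectangle of level $k$. By \eqref{eq:box}, such a rectangle has diameter $\lesssim2^k+v_k\lesssim v_k$ in $A$. Finally, by \eqref{eq:poisson},
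\[
\PP\big(\ad_k(w)\neq\ad_k(gw)\big)\lesssim|\delta(g)|2^{-k}+(1+|g|)\sum_{j\geq k}\eps_j ,
\]
where the first term bounds the probability that $I_k(0)\neq I_k(\delta(g))$.

\emph{Step 3: the cocycle $\beta$.} Let $l(w)$ be the least $l$ such that $D_k(w)$ is a wide box for all $k\geq l$, and let $\psi_z(w)$ be the label of $D_{l(w)}(w)$. This family is equivariant as well. Suppose that $D_k(w)=D_k(w')$. If $l(w)>k$, then $\psi_z(w)=\psi_z(w')$. Otherwise $l(w),l(w')\leq k$, and \eqref{eq:box} gives $d(\psi_z(w),\psi_z(w'))\lesssim2^k+r_k\lesssim r_k$.

Now let $w=(o,s)$ and $w'=w\cdot a$ with $a=(u_0,h_0)$, and suppose that $d(\psi_z(w),\psi_z(w'))>Cr_k$, with $C$ large. Then the last level $j$ with $D_j(w)\neq D_j(w')$ satisfies $j\geq k$. At least one of these two boxes is wide, since otherwise $l(w)=l(w')>j$ and $\psi_z(w)=\psi_z(w')$. By invariance of $\nu$, the roles of $w$ and $w'$ can be exchanged at the cost of replacing $a$ by $a^{-1}$. It therefore suffices to show that
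\[
\nu\big(D_j(w)\text{ is wide and does not contain }w\cdot a\big)\lesssim(|h_0|+|u_0|)2^{-j},
\]
and to sum over $j\geq k$. The quantity $\bar I_j(s)-s$ is uniform in $[0,2^j)$. So $s+h_0\notin I_j(s)$ has probability at most $|h_0|2^{-j}$. By Lemma \ref{lem:exit} with $\ell=c_0e^{\bar I_j(s)-s}$, a horizontal exit from a wide box has probability at most $c_0^{-1}|u_0|2^{-j}$. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\begin{thm}\label{thm:tails}
Let $G$ be a non-unimodular amenable group with a length function. There are a $G$-$A$ coupling and a constant $C$ such that, for $n\geq2$ and uniformly for $g$ and $a$ in compact sets,
\[
\mu\big(|\alpha(g,\cdot)|>CR_G(n)\big)+\nu\big(|\beta(a,\cdot)|>CR_G(n)\big)\lesssim n^{-1}\log^3n .
\]
\end{thm}
\begin{proof}
Let $f$ be a density realizing $R_G(n)$. Since $|\delta(g)|\lesssim1+|g|$, the densities $f$ and $t^jf$ are disjointly supported for some $j\lesssim R_G(n)$. Then $2\leq(1+j|t|)/n$, so $n\lesssim R_G(n)$. Put $n_k:=(k+1)^32^k$, and apply Proposition \ref{prop:dyadic} to densities realizing $R_G(n_k)$, with $\eps_k=1/n_k$ and $r_k=v_k=R_G(n_k)$. The largest $k$ with $n_k\leq n$ satisfies $2^{-k}\lesssim n^{-1}\log^3n$.
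\end{proof}

In the opposite direction, an integrable coupling produces F\o lner sets of small radius.

\begin{prop}\label{prop:converse}
If a compactly generated group $G$ is $L^p$-measure equivalent to $A$, where $0<p\leq1$, then $\gamma(G)\leq p^{-2}$.
\end{prop}
\begin{proof}
Let $f$ be a density on $A$ realizing $R_A(n)$, and recall that $R_A(n)\lesssim n$. Fix a compactly supported density $f_0$ on $A$ and put $f':=f_0*f$, so that $\|af'-f'\|_1\lesssim(1+|a|)/n$. For $x\in X$, let $\theta_x$ be the law of $P(a^{-1}x)$, where $a$ has law $f'$. Since $gP(a^{-1}x)=P\big((\alpha(g,x)a)^{-1}(g.x)\big)$, we have
\[
\|g\theta_x-\theta_{g.x}\|\leq\|\alpha(g,x)f'-f'\|_1\lesssim n^{-p}(1+|\alpha(g,x)|)^p .
\]
Hence $\theta:=\int\theta_x\,d\mu(x)$ satisfies $\|g\theta-\theta\|\lesssim n^{-p}$ for all generators $g$.

The measure $\theta$ is the law of $P(a_1^{-1}\omega)$. Here $a_1$ has law $f$, and $\omega=a_0^{-1}x$ is independent of $a_1$, with $(a_0,x)$ of law $f_0\times\mu$. The law of $\omega=(P(\omega),y)$ is absolutely continuous and does not depend on $n$. Moreover,
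\[
|P(a_1^{-1}\omega)|\leq|P(\omega)|+|\beta(a_1^{-1},y)|,\qquad\nu\big(|\beta(a_1^{-1},\cdot)|>r\big)\lesssim nr^{-p},
\]
the latter by \eqref{eq:subadd}. So $\theta(\BB(r))\geq\frac12$ for $r=Cn^{1/p}$, if $C$ is a large enough constant.

Multiply $\theta$ by the $\frac1r$-Lipschitz function $\min(1,(2-|g|/r)_+)$, normalize, and convolve on the right with a fixed compactly supported density. We obtain a density of radius $\lesssim n^{1/p}$ which the generators move by $\lesssim n^{-p}+r^{-1}\lesssim n^{-p}$. Thus $R_G(\epsilon n^p)\lesssim n^{1/p}$ for some $\epsilon>0$, and the claim follows.
\end{proof}

\begin{cor}\label{cor:exponent}
Let $G$ be compactly generated, non-unimodular and amenable. Then $p_*(G)\geq\gamma(G)^{-1}$. If $G$ is not hyperbolic, then also $p_*(G)\leq\gamma(G)^{-1/2}$.
\end{cor}
\begin{proof}
If $\gamma(G)<\infty$, the tails in Theorem \ref{thm:tails} at length $r$ are at most $r^{-1/\gamma(G)+o(1)}$. This gives the lower bound. If $G$ is not hyperbolic, then $p_*(G)\leq1$ by Proposition \ref{prop:rigid} below, and Proposition \ref{prop:converse} applies.
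\end{proof}

Combining the lower bound with \eqref{eq:tessera} and Lemma \ref{lem:compose}, we obtain the following.

\begin{cor}\label{cor:Lie}
For every $p<1$, any two connected non-unimodular amenable Lie groups are $L^p$-measure equivalent.
\end{cor}

\begin{prop}\label{prop:examples}
The groups $G_1:=A\times(\ZZ/2\wr\ZZ^2)$ and $G_2:=A\times(\ZZ\wr\ZZ)$ satisfy $\gamma(G_1)=\gamma(G_2)=2$, while $p_*(G_1)=1/2$ and $p_*(G_2)=1/\sqrt2$.
\end{prop}
\begin{proof}
In either wreath product, let $E_\ell$ consist of the elements whose cursor and non-zero lamps lie in a fixed cube of side $\ell$, with lamp values of size at most $\ell$. The uniform density on $E_\ell^{-1}$ has radius $\lesssim\ell^2$, and the generators move it by $\lesssim1/\ell$. So $\gamma(G_i)\leq2$.

For $G_1$ it remains to prove $p_*(G_1)\leq1/2$, since Corollary \ref{cor:exponent} then gives both equalities. Suppose that $\alpha$ is $L^p$ with $p\leq1$. The lamps in a square of side $k$ form a group $(\ZZ/2)^{k^2}$, which we view as a hypercube. Its standard generators have length $\lesssim k$ in $G_1$. Let $f$ be a density on $A$ realizing $R_A(n)$, let $\Pi$ be an independent Poisson process for $A$, and colour each vertex $g$ by $\Pi[\varphi_x(g)f]$. By \eqref{eq:subadd} and \eqref{eq:poisson}, the two ends of an edge have different colours with probability $\lesssim kn^{-p}$.

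Take $n=Ck^{1/p}$ with $C$ large, and let $X_0$ be given by Lemma \ref{lem:basic}(iii) for the wreath product. For some $x$ and $\Pi$, at least $90\%$ of the edges are monochromatic and satisfy $g^{-1}.x\in X_0$ at both ends. Some component of the graph formed by these edges has average degree at least $0.9k^2$. A set of $N$ vertices in a hypercube spans at most $\frac12N\log_2N$ edges \cite{Hart}, so this component has at least $2^{0.9k^2}$ vertices. Their images under $\varphi_x$ lie in a ball of radius $R_A(n)\lesssim n$. Lemma \ref{lem:basic}(iii) gives $k^2\lesssim n\lesssim k^{1/p}$, whence $p\leq1/2$.

For $G_2$, project a density realizing $R_{G_2}(n)$ to $\ZZ\wr\ZZ$ and invert. We get a random element, with lamps $(x_i)$ and cursor $j$, whose law moves by at most $2/n$ under right multiplication by a generator. The law of $x_j$ therefore has atoms of mass $\lesssim1/n$. The law of $x_{j+i}$ is within $2|i|/n$ of that of $x_j$. So for some $\epsilon>0$ and all large $n$, we have $\PP(|x_{j+i}|\geq\epsilon n)\geq\frac12$ for $0\leq i\leq\epsilon n$. The word length is at least $\sum_i|x_i|$, so $n^2\lesssim R_{G_2}(n)$. Thus $\gamma(G_2)=2$, and $p_*(G_2)\leq1/\sqrt2$ by Proposition \ref{prop:converse}.

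Finally, take $t\in A$. Let $f_k$ be the product of a density realizing $R_A(n_k)$, where $n_k=(k+1)^32^k$, and the uniform density on $E_\ell^{-1}$, where $\ell=\lceil2^{k/\sqrt2}\rceil$. Since $\log\#E_\ell\lesssim\ell\log(\ell+1)$, Proposition \ref{prop:dyadic} applies with $\eps_k=2^{-k/\sqrt2}$, $v_k=n_k$ and $r_k=C2^{\sqrt2k}$. Both cocycles are then $L^p$ for every $p<1/\sqrt2$.
\end{proof}

\section{Integrable measure equivalence}
We now turn to $p\geq1$, and prove Theorem \ref{B} and the second half of Theorem \ref{C}.

\subsection{Rigidity}
Integrability of one cocycle at a single group element is enough to force hyperbolicity.

\begin{prop}\label{prop:rigid}
Suppose that a $G$-$A$ coupling satisfies $\int|\alpha(t,x)|\,d\mu(x)<\infty$ for some $t\in G$ with $\tau:=\delta_G(t)>0$. Then $G$ is focal.
\end{prop}
\begin{proof}
Write $\varphi_x(g)=(u_x(g),h_x(g))$. By \eqref{eq:phi}, the increments $\varphi_{t^i.x}(t^{-1})$ of the path $\varphi_x(t^{-i})$ are stationary and integrable, so their lengths are almost surely $o(i)$. By Birkhoff's theorem $h_x(t^{-n})/n$ converges almost surely. The limit is $-\tau$, because this is the limit in probability by Lemma \ref{lem:basic}(i). Since
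\[
u_x(t^{-n})=\sum_{i<n}e^{h_x(t^{-i})}u_{t^i.x}(t^{-1})
\]
and the $i$-th term has size at most $e^{-i\tau+o(i)}$, the function $u^*(x):=\sup_{n\geq0}|u_x(t^{-n})|$ is finite almost everywhere. Choose $R$ so that $X_1:=\{u^*\leq R,\ |\chi|\leq R\}$ has measure at least $0.9$, and put
\[
R':=\tau+2R,\qquad K_0:=\{(u,h)\mid|u|\leq1+Re^{R'},\ |h|\leq R'\}.
\]

Let $g\in G$ with $|\delta_G(g)|\leq\tau$, and put $x_n:=(gt^n)^{-1}.x$. Suppose that $x,x_n\in X_1$ and $|u_x(g)|\leq e^{n\tau}$. For large $n$ this has probability at least $0.7$. Then $|h_x(gt^n)-n\tau|\leq R'$. The identity $\varphi_x(g)=\varphi_x(gt^n)\varphi_{x_n}(t^{-n})$ gives $|u_x(gt^n)|\leq e^{n\tau}+Re^{n\tau+R'}$. Hence $\varphi_x(gt^n)\in(0,n\tau)K_0$.

The same applies with $e$ in place of $g$. So for large $n$ we have $\varphi_x(t^n)^{-1}\varphi_x(gt^n)\in K_0^{-1}K_0$ with probability at least $0.4$. Lemma \ref{lem:basic}(ii) provides a compact set $K'\subset G$, independent of $g$, such that
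\[
t^{-n}gt^n\in K'\quad\text{for all large }n.
\]
In particular, conjugation by $t^{-1}$ is compacting on $N:=\ker\delta_G$. Also $\delta_G(K')$ contains $\delta_G(G)\cap[-\tau,\tau]$, so the closed normal subgroup $\delta_G^{-1}(\tau\ZZ)=N\rtimes\langle t\rangle$ is cocompact. The group $N$ is not compact, because $G$ is not unimodular. So $N\rtimes\langle t\rangle$ is focal. Being a compact extension of it, $G$ is amenable and non-elementary hyperbolic.
\end{proof}

\subsection{Bounded couplings for focal groups}\label{sec:focal}
Let $G$ be focal. By Lemma \ref{lem:compose} we may pass to a cocompact normal subgroup. So we assume that $G=N\rtimes\langle t\rangle$, and that there is a compact symmetric neighbourhood $V$ of $e$ in $N$ for which the sets $V_j:=t^{-j}Vt^j$, $j\in\ZZ$, satisfy
\[
V_{j+1}^3\subset V_j,\qquad\bigcup_jV_j=N .
\]
The height is conjugation invariant and bounded on $V$, so it vanishes on $N$. As $N$ is non-compact, $\tau:=\delta_G(t)>0$. We identify $B$ with $N$, so that $o=e$, $\pi(b,h)=bt^{\lfloor h/\tau\rfloor}$ and $m(V_{-j})=e^{j\tau}m(V)$. We use the generating set $V\cup\{t^{\pm1}\}$. A word of length $\ell$ equals $vt^n$ with $|n|\leq\ell$ and $v\in(V_{-\ell})^\ell\subset V_{-2\ell}$. Hence
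\begin{equation}\label{eq:length}
1+|vt^n|\quad\text{is comparable to}\quad1+|n|+\min\{j\geq0\mid v\in V_{-j}\}.
\end{equation}

\begin{prop}\label{prop:exp}
There is a density $f$ on $G$ for which Proposition \ref{prop:tiling} applies to the one-sided hierarchy with $f_I=f$. Moreover, there are $C,\epsilon>0$ such that, for $w=(e,s)$ with $0\leq s<\tau$ and all $g\in G$, $a\in A$, $k\geq0$,
\[
\PP\big(gw\notin D_k(w)\big)\lesssim e^{C|g|-\epsilon k},\qquad\nu\big(w\cdot a\notin D_k(w)\big)\lesssim e^{C|a|-\epsilon k}.
\]
\end{prop}
\begin{proof}
As in the Birkhoff--Kakutani theorem, let $\|v\|$ be the infimum of $\sum_i2^{-j_i}$ over all factorizations $v=v_1\cdots v_n$ with $v_i\in V_{j_i}$. If $\|v\|<2^{-j}$ then $v\in V_j$. This follows by induction on $n$, on splitting the word into a letter and two subwords of at most half the weight. Let $U\subset N$ be non-empty, open and relatively compact. The function
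\[
v\longmapsto\big(1-\inf\{\|v'\|\mid v\in v'U\}\big)_+
\]
on $N$ is lower semicontinuous, equals $1$ on $U$ and vanishes outside $VU$. Left translation by $v'$ changes it by at most $\|v'\|$. After normalization it is a density $f$ on $G$ with $\|vf-f\|_1\lesssim2^{-j}$ for all $v\in V_j$.

If $b^{-1}b'\in V_{-i}$, then $\pi(b,h)^{-1}\pi(b',h)\in V_{\lfloor h/\tau\rfloor-i}$. Summing \eqref{eq:poisson} over the half-lines containing $I$ gives, conditionally on the hierarchy,
\begin{equation}\label{eq:cell}
\PP\big(b'\notin C_I(b)\big)\lesssim2^{i-\bar I/\tau}.
\end{equation}
So Proposition \ref{prop:tiling} applies. Since $\bar I_k(s)\geq s+k$, the first estimate follows from \eqref{eq:length} and \eqref{eq:cell}.

Next apply \eqref{eq:cell} with $b=e$ and $i=\lfloor k/2\tau\rfloor$. By Markov's inequality, outside an event of probability $\lesssim2^{-k/2\tau}$ the cell $C_{I_k(s)}(e)$ contains half of $V_{-i}$, and so has measure $\gtrsim e^{k/2}$. Let $a=(u_0,h_0)$. For $k\geq h_0$, Lemma \ref{lem:exit} gives $\nu(w\cdot a\notin D_k(w))\lesssim2^{-k/2\tau}+|u_0|e^{-k/2}$. This implies the second estimate, which is trivial for $k<h_0$ if $C$ is large.
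\end{proof}

By \eqref{eq:box}, every box $C\times I$ now has width $\lesssim e^{\bar I}$, and its label is within bounded distance of $\pi(b,\bar I)$ for each $b\in C$. Fix $w_0=(e,s_0)$ such that $w_0\in M_z$ for almost every $z$; almost every $s_0$ will do. Proposition \ref{prop:exp} shows that, uniformly for $g$ and $a$ in compact sets,
\begin{equation}\label{eq:exptails}
d\big(\Phi_z(w_0),\Phi_z(gw_0)\big)\quad\text{and}\quad d\big(\pi(w),\pi(w\cdot a)\big)\quad\text{have exponential tails}.
\end{equation}
To get bounded cocycles, we replace the smallest box of a point by a larger one wherever a boundary of high level passes nearby.

\begin{thm}\label{thm:focal}
Let $1\leq p\leq\infty$. A compactly generated group is $L^p$-measure equivalent to $A$ if and only if it is focal.
\end{thm}
\begin{proof}
A group measure equivalent to $A$ is non-unimodular \cite[Corollary 3.8]{KKR18}, so necessity follows from Proposition \ref{prop:rigid}. Conversely, let $G$ be as above. We construct bounded cocycles.

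Let $L$ be either $G$ or $A$, with generating set $S$. Define a map $T_z$ from almost all of $L$ to the tree of boxes, by $T_z(g):=D_0(gw_0)$ if $L=G$ and by $T_z(a):=D_0(\Phi_z^{-1}(a))$ if $L=A$. Write $D^{(n)}$ for the $n$-th ancestor of a box $D$. Given an integer $q\geq1$, call $D$ \emph{admissible at} $l\in L$ if
\begin{equation}\label{eq:adm}
\lambda_L\{l'\in lS^{n+1}\mid T_z(l')\not\subset D^{(qn)}\}<\tfrac12\lambda_L(S)\qquad\text{for all }n\geq0.
\end{equation}
If $D$ is admissible at $l$, then $D^{(q)}$ is admissible at every point of $lS$.

Take $D=D_k(w_0)$ and $l=e$ if $L=G$, and take $D=D_k(w)$ and $l=\Phi_z(w)$ if $L=A$. By Proposition \ref{prop:exp}, the sum over $n$ of the left-hand sides of \eqref{eq:adm} has expectation
\[
\lesssim\sum_{n\geq0}\lambda_L(S^{n+1})\,e^{C(n+1)-\epsilon(k+qn)}.
\]
We fix $q$ so large that this is $\lesssim e^{-\epsilon k}$. Then almost surely there is an admissible box at one point of $L$, and hence at every point.

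By the case $n=0$ of \eqref{eq:adm}, each box admissible at $l$ contains $T_z(l')$ for more than half of the $l'\in lS$. So these boxes form a chain. The chain has a smallest member $T_z^*(l)$, for otherwise some $T_z(l')$ would lie in all the boxes of an infinite descending chain. If $l'\in lS$, then $T_z^*(l')\subset T_z^*(l)^{(q)}$ and $T_z^*(l)\subset T_z^*(l')^{(q)}$. So $T_z^*(l)$ and $T_z^*(l')$ are at distance at most $2q$ in the tree.

For $L=G$, let $\phi_z(g)$ be the upper left corner of the rectangle of $T_z^*(g)$. For $L=A$, let $\psi_z(w)$ be the label of $T_z^*(\Phi_z(w))$. Condition \eqref{eq:adm} is compatible with left translations of $L$, so both families are equivariant. A box and its parent have corners at bounded distance in $A$, and labels at bounded distance in $G$. Hence Lemma \ref{lem:criterion} yields a coupling in which both cocycles are $L^\infty$.
\end{proof}

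\subsection{Horospherical products}\label{sec:horo}
A \emph{horospherical product} is a group $(N_+\times N_-)\rtimes\ZZ$ or $(N_+\times N_-)\rtimes\RR$ in which $N_\pm$ are non-compact and normal, and $\mp1$ acts on $N_\pm$ by a compacting automorphism. The element $1$ multiplies the Haar measure of $N_\pm$ by $e^{\pm\tau_\pm}$, where $\tau_\pm>0$. The group is non-unimodular exactly when $\tau_+\neq\tau_-$. In that case we may assume $\tau_-<\tau_+$, and we call $\tau_-/\tau_+\in(0,1)$ the \emph{ratio}. Examples are the groups $\RR^d\rtimes\RR$ given by a matrix that has eigenvalues on both sides of the imaginary axis and none on it, and the groups $(\QQ_q\times\QQ_{q'})\rtimes\ZZ$ acting on Diestel--Leader graphs.

For $0\leq\sigma<1$, let $\Sol_\sigma$ be $\RR^3$ with the product
\[
(u,v,h)(u',v',h')=(u+e^hu',\ v+e^{-\sigma h}v',\ h+h').
\]
Its height is $(1-\sigma)h$, and its right Haar measure is $du\,dv\,dh$. For $\sigma>0$ it is a horospherical product of ratio $\sigma$.

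\begin{prop}\label{prop:ratio}
If a $\Sol_\sigma$-$\Sol_{\sigma'}$ coupling has an $L^1$ cocycle $\alpha$, then $\sigma\leq\sigma'$.
\end{prop}
\begin{proof}
Let $t=(0,0,1)\in\Sol_\sigma$, write $\varphi_x=(u_x,v_x,h_x)$, and put $\kappa:=(1-\sigma)/(1-\sigma')$. As in the proof of Proposition \ref{prop:rigid}, almost surely
\[
h_x(t^{\pm n})=\pm\kappa n+o(n),\qquad|u_x(t^{-n})|\leq e^{o(n)},\qquad|v_x(t^n)|\leq e^{o(n)}.
\]
With $y=t^n.x$ we have $\varphi_x(t^{-n})=\varphi_y(t^n)^{-1}$, and hence $|v_x(t^{-n})|=e^{\sigma'h_y(t^n)}|v_y(t^n)|$. For $g=(u_0,0,0)$ with $|u_0|\leq1$, the element $\varphi_x(g)$ lies in a fixed compact set with probability at least $0.9$. Let $\epsilon>0$. By \eqref{eq:phi}, for all large $n$ and all such $g$, the point $\varphi_x(gt^{-n})$ lies with probability at least $0.8$ in
\[
E_n:=\{(u,v,h)\mid|u|\leq e^{\epsilon n},\ |v|\leq e^{(\sigma'\kappa+\epsilon)n},\ |h+\kappa n|\leq\epsilon n\}.
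\]
For a compact neighbourhood $U$ of $e$, the left Haar measure of $E_nU$ is $\lesssim ne^{(\kappa+3\epsilon)n}$.

Now take $u_0=ie^{-n}$ for the integers $0\leq i\leq e^n$. The points $gt^{-n}=t^{-n}(i,0,0)$ lie in one coset of the discrete subgroup $\ZZ\times\{0\}\times\{0\}$. Taking expectations in Lemma \ref{lem:basic}(iii) gives $e^n\lesssim ne^{(\kappa+3\epsilon)n}$. So $\kappa\geq1$, that is, $\sigma\leq\sigma'$.
\end{proof}

\begin{thm}\label{thm:horo}
Let $1\leq p<\infty$. Two non-unimodular horospherical products are $L^p$-measure equivalent if and only if they have the same ratio.
\end{thm}
\begin{proof}
By Lemma \ref{lem:compose} and Proposition \ref{prop:ratio}, it suffices to show that a horospherical product $G$ of ratio $\sigma$ is $L^p$-measure equivalent to $\Sol_\sigma$. We may assume that $G=(N_+\times N_-)\rtimes\langle t\rangle$, and that the groups $G_\pm:=N_\pm\rtimes\langle t^{\pm1}\rangle$ have the form used in Section \ref{sec:focal}. Let $Z_\pm$, $M_\pm=N_\pm\times\RR$, $c_\pm$ and $\Phi^\pm$ be the objects constructed there.

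We view $G$ as a subgroup of $G_+\times G_-$, and $\Sol_\sigma$ as the subgroup $\{((u,h),(v,-\sigma h))\}$ of $A\times A$. Both inclusions are quasi-isometric embeddings: the first by \eqref{eq:length}, the second because $(u,v,h)$ has length $\lesssim1+|h|+\log(1+|u|)+\log(1+|v|)$. Put
\[
M:=\{((b_+,h),(b_-,-\sigma h))\}\subset M_+\times M_- .
\]
The map $(g,s)\mapsto g((e,s),(e,-\sigma s))$ identifies $G\times[0,\tau_+)$ with $M$, and $\rho_G\times ds$ with the product measure $m_+\times m_-\times dh$.

Let $Z:=Z_+\times Z_-$. By Proposition \ref{prop:tiling}(i), the cocycle $c=(c_+,c_-)$ maps $G\times Z$ into $\Sol_\sigma$, and $\Phi=(\Phi^+,\Phi^-)$ restricts to an isomorphism of measure spaces $M\to\Sol_\sigma$. Apply Lemma \ref{lem:criterion}, with $\phi_z(g):=\Phi_z(gw_0)$ for a typical point $w_0\in M$ and with $\psi_z$ the projection $M\to G$.

For $a=(a_+,a_-)\in\Sol_\sigma$ we have $w\cdot a=(w_+\cdot a_+,\,w_-\cdot a_-)$. As $s$ runs through $[0,\tau_+)$, each of the points $(e,s)$ and $(e,-\sigma s)$ runs uniformly through a fundamental domain of the corresponding group $G_\pm$. So $\nu$ projects to the measures $\nu_\pm$. By \eqref{eq:exptails}, applied in each factor, both cocycles have exponential tails uniformly on compact sets. In particular they are $L^p$.
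\end{proof}

\begin{rem}
A simply connected non-unimodular Lie group of dimension at most three is focal, a horospherical product, or $\Sol_0=A\times\RR$. Theorems \ref{thm:focal} and \ref{thm:horo} and Proposition \ref{prop:ratio} therefore classify these groups completely. They form one $L^p$-class for $p<1$. For $1\leq p<\infty$ their classes are those of $A$ and of $\Sol_\sigma$, $0\leq\sigma<1$, and these are pairwise distinct.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} O.~Angel and Y.~Spinka, \emph{Pairwise optimal coupling of multiple random variables}, arXiv:1903.00632.

\bibitem{Austin} T.~Austin, \emph{Integrable measure equivalence for groups of polynomial growth}, with an appendix by L.~Bowen, Groups Geom. Dyn. \textbf{10} (2016), 117--154.

\bibitem{BFS} U.~Bader, A.~Furman and R.~Sauer, \emph{Integrable measure equivalence and rigidity of hyperbolic lattices}, Invent. Math. \textbf{194} (2013), 313--379.

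\bibitem{CCMT} P.-E.~Caprace, Y.~de Cornulier, N.~Monod and R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015), 2903--2947.

\bibitem{CP} C.~Correia and J.~Paucar, \emph{Obstructions for quantitative measure equivalence between locally compact groups}, arXiv:2510.25321.

\bibitem{DKLMT} T.~Delabie, J.~Koivisto, F.~Le Ma\^itre and R.~Tessera, \emph{Quantitative measure equivalence between amenable groups}, Ann. H. Lebesgue \textbf{5} (2022), 1417--1487.

\bibitem{DKT} T.~Delabie, J.~Koivisto and R.~Tessera, \emph{Measure equivalence and sofic approximations}, arXiv:2506.21750.

\bibitem{DLIT} T.~Delabie, C.~Llosa Isenrich and R.~Tessera, \emph{$L^p$ measure equivalence of nilpotent groups}, arXiv:2505.17865.

\bibitem{DL} S.~Deprez and K.~Li, \emph{Permanence properties of property A and coarse embeddability for locally compact groups}, arXiv:1403.7111.

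\bibitem{GPTTW} D.~Gaboriau, A.~Poulin, A.~Tserunyan, R.~Tucker-Drob and K.~Wr\'obel, \emph{The measure equivalence classification of Baumslag--Solitar groups}, arXiv:2610.34323.

\bibitem{HP} U.~Haagerup and A.~Przybyszewska, \emph{Proper metrics on locally compact groups, and proper affine isometric actions on Banach spaces}, arXiv:math/0606794.

\bibitem{Hart} S.~Hart, \emph{A note on the edges of the $n$-cube}, Discrete Math. \textbf{14} (1976), 157--163.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos, \emph{Approximation algorithms for classification problems with pairwise relationships}, J. ACM \textbf{49} (2002), 616--639.

\bibitem{KKR17} J.~Koivisto, D.~Kyed and S.~Raum, \emph{Measure equivalence and coarse equivalence for unimodular locally compact groups}, arXiv:1703.08121.

\bibitem{KKR18} J.~Koivisto, D.~Kyed and S.~Raum, \emph{Measure equivalence for non-unimodular groups}, arXiv:1805.09063.

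\bibitem{RSL} \emph{On random spanning line and spanning tree approximations}, preprint, arXiv:2612.25887.

\bibitem{OW} D.~Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions. I. The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\bibitem{Tessera} R.~Tessera, \emph{Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces}, Comment. Math. Helv. \textbf{86} (2011), 499--535; arXiv:math/0603138.

\end{thebibliography}

\end{document}
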